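\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Stability of Seifert and graph manifold groups]
{Hilbert-Schmidt stability of Seifert and graph manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

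\begin{abstract}
We prove that the fundamental group of an orientable Seifert manifold with
orientable base is Hilbert-Schmidt stable: unitary matrices which almost
satisfy its relations are close to a representation of the same dimension.

The same holds for graph manifolds whose pieces have orientable bases of genus
at least two. Hence every closed three-manifold of simplicial volume zero has a
finite cover with stable fundamental group.
\end{abstract}

\maketitle

\section{Introduction}

An old question in matrix theory asks whether matrices which almost satisfy a
system of equations are close to an exact solution, with bounds independent of
the dimension. For commuting unitary matrices the answer is negative in the
operator norm, by an example of Voiculescu \cite{vo}, and positive in the
normalized Hilbert-Schmidt norm \cite{gl}. A group whose relations have the
latter property is called \emph{Hilbert-Schmidt stable}. For amenable groups
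there is a criterion in terms of characters, due to Hadwin and Shulman
\cite{hs}; see also \cite{es,lv}. Non-amenable examples are scarce. They
include certain one-relator groups with center \cite{hs}, virtually free groups
\cite{gs}, and right-angled Artin groups on chordal graphs \cite{sp}. On the
other hand, Ioana \cite{io} showed that $F_2\times F_2$ is not stable.

Fournier-Facio and Willett \cite{fw} recently proved that finitely generated
three-manifold groups are \emph{very flexibly} stable. This means that an
approximate representation is close to a corner of a true one, whose dimension
is not controlled. It leaves open when the extra dimensions can be dispensed
with. We know of no closed aspherical three-manifold with non-amenable
fundamental group for which this has been done.

Our main result, Theorem \ref{main}, does it for all orientable Seifert
manifolds with orientable base, and for a class of graph manifolds which
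contains a finite cover of every closed non-geometric graph manifold.

The proof regards an approximate solution of the surface relation as a
connection of small curvature on an orbifold. The Mehta-Seshadri theorem
\cite{ms}, applied to a general nearby holomorphic structure, produces an exact
solution. The Chern-Weil formula shows that the two are close, provided that the
approximate solution is sufficiently irreducible. We arrange this by moving it
along a random cocycle whose second-order obstruction vanishes on average. The
plan of perturbing and then rescaling was used for the Paulsen problem by Kwok,
Lau, Lee and Ramachandran \cite{kl} and by Hamilton and Moitra \cite{hm}.

These two steps occupy Sections \ref{correction} and \ref{random}. Graph
manifolds are treated in Section \ref{gluing} and closed Seifert manifolds in
Section \ref{seifert}.

\section{Stability and ultraproducts (after Hadwin and Shulman)}

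On the algebra $M_n$ of complex matrices let $\tau=\Tr/n$ and
$\|A\|_p=\tau(|A|^p)^{1/p}$. The operator norm is written $\|A\|$. Fix a free
ultrafilter on the positive integers. Limits, the symbols $O$ and $o$, and the
words ``for most $k$'' refer to this ultrafilter, and we usually suppress the
index $k$. Given integers $n=n_k$, let $\M$ be the tracial ultraproduct of the
algebras $M_n$, that is, the algebra of bounded sequences modulo those with
$\|A\|_2\to0$.

A homomorphism from a finitely presented group to $U(\M)$ \emph{lifts} if it is
represented by a sequence of homomorphisms to $U(n)$. The group is
\emph{stable} if every such homomorphism lifts. Equivalently, for each $\eps>0$
there is a $\delta>0$, independent of $n$, such that unitary matrices satisfying
the relations to within $\delta$ in $\|\cdot\|_2$ are $\eps$-close to a
representation \cite{hs}. There is nothing to prove if $\lim n$ is finite, so we
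assume $n\to\infty$.

We use the following standard facts without comment. The homomorphisms which
lift form a closed set for $\|\cdot\|_2$ on the generators. A finite partition of
unity in $\M$ lifts to partitions of unity with any prescribed ranks having the
correct sum and asymptotics. A unitary carrying one partition to another lifts
to unitaries which do the same, if the ranks agree. Corners of $\M$ are again
matrix ultraproducts, and $o(n)$ dimensions may always be set aside for the
trivial representation. In particular, a countable direct sum of homomorphisms
which lift also lifts. Stability passes to free products and to retracts.

For $U\in U(n)$ write $U=e^{2\pi i\ell(U)}$, where $\ell(U)$ has spectrum in
$(-\frac12,\frac12]$. Then $\|\ell(U)\|_2\le\|U-1\|_2$, and comparing
$2\pi i\ell(U)$ with $U-1$ gives
\begin{equation}\label{log}
\|\ell(UV)-\ell(U)-\ell(V)\|_1=O(\|U-1\|_2^2+\|V-1\|_2^2).
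\end{equation}
If $\det U=1$, then $\Tr\ell(U)$ is an integer. Adding or subtracting a
projection of rank $|\Tr\ell(U)|$ which commutes with $U$, we obtain a traceless
$\ell_0(U)$ with $U=e^{2\pi i\ell_0(U)}$ and
\begin{equation}\label{log0}
\|\ell_0(U)-\ell(U)\|_1=\|\ell_0(U)-\ell(U)\|_2^2=|\tau(\ell(U))|.
\end{equation}

\section{Three-manifold groups}

For a tuple $x=(a_1,b_1,\ldots,a_g,b_g,q_1,\ldots,q_l)$ let
$$w(x)=[a_1,b_1]\cdots[a_g,b_g]\,q_1\cdots q_l,\qquad [a,b]=aba^{-1}b^{-1}.$$
A closed orientable Seifert manifold with orientable base of genus $g$ has
fundamental group
\begin{equation}\label{pres}
\langle\, x,h\ |\ h\text{ central},\ q_j^{\alpha_j}h^{\beta_j}=1,\
w(x)=h^{\beta_0}\rangle ,
\end{equation}
where $h$ is the class of the fiber. If there are boundary tori, each
contributes a generator $c_f$, and the last relation becomes $w(x)\prod c_f=1$.
The group of the torus is $\langle c_f,h\rangle$. By a \emph{graph manifold} we
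mean a compact connected orientable three-manifold obtained by gluing Seifert
manifolds along incompressible boundary tori, in such a way that the two fibers
on each glued torus are linearly independent.

\begin{theorem}\label{main}
The group $\pi_1(M)$ is Hilbert-Schmidt stable in each of the following cases:
\begin{enumerate}
\item[(a)] $M$ is a closed orientable Seifert manifold with orientable base;
\item[(b)] $M$ is a graph manifold whose pieces have orientable bases, and each
piece either has base of genus at least two or meets $\partial M$.
\end{enumerate}
\end{theorem}

Seifert manifolds with boundary are the case of a single piece in (b).

\begin{example}
Part (a) applies to the unit tangent bundle of any closed orientable surface,
and to all Brieskorn spheres. For instance
$$\langle x,y,z\ |\ x^2=y^3=z^7=xyz\rangle$$
is stable. Part (b) applies to the mapping torus of a non-separating Dehn twist
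on a closed surface of genus at least three.
\end{example}

\begin{corollary}
Every closed three-manifold of simplicial volume zero has a finite cover whose
fundamental group is Hilbert-Schmidt stable.
\end{corollary}

\begin{proof}
We may assume that the manifold is orientable. By geometrization its prime
summands are Seifert, Sol or non-geometric graph manifolds \cite{afw}. Each has
a finite regular cover which is, respectively, an oriented circle bundle over an
oriented surface, a torus bundle with Anosov monodromy, or a manifold as in (b)
\cite[Lemma 2.1]{kle}. These covers have stable groups, by Theorem \ref{main}
and, for the torus bundles, by \cite{es,lv}. The kernel of the map to the product
of the deck groups is a free product of such groups and a free group.
\end{proof}

Except up to finite covers, we do not treat non-orientable bases, or interior
pieces of genus zero or one.

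\vskip .1in \noindent{\em Question:} Can the hypothesis on the genus in (b) be
removed? \vskip .1in

\section{Correction by stable bundles}\label{correction}

Fix a closed Riemann surface $X$ of genus $g$ and disjoint coordinate disks about
points $p_1,\ldots,p_l$. Fix one further disk $U$, a smaller closed disk
$U_0\subset U$, and a smooth two-form $\nu\ge0$ of integral one supported in
$U_0$. The fundamental group of $X^\circ=X\setminus(U_0\cup\{p_j\})$, based in a
small disk $B\subset U\setminus U_0$, is free on $a_i,b_i,q_j$, and $w$ is the loop
around $U_0$.

Give $p_j$ a cone order $\alpha_j$ such that
$$\chi_0=2-2g-\sum(1-1/\alpha_j)<0.$$
A \emph{bundle} will mean an orbifold bundle, that is, an equivariant bundle on a
smooth Galois cover. In this section $K$ denotes constants which depend on $g$
and $l$, but \emph{not} on the rank or on the $\alpha_j$.

Curvature is normalized so that the integral of its trace is the degree. Smooth
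bundles are classified by their rank, degree and isotropy representations. We
need three facts, for which see Mehta-Seshadri \cite{ms}, Atiyah-Bott
\cite[Section 7]{ab} and, in the language of orbifolds, Furuta-Steer \cite{fs}.

\begin{enumerate}
\item[(i)] A stable bundle of slope $\mu$ has a Hermitian metric of curvature
$\mu\nu$. (One passes from an area form to $\nu$ by a conformal change of the
Hermitian metric.)
\item[(ii)] The space of holomorphic structures on a smooth bundle has an open
dense Harder-Narasimhan stratum, which is the semistable locus if that is
non-empty. We call its points \emph{general}. If $D_1,D_2,\ldots$ are the
Harder-Narasimhan quotients of a general structure, in order of decreasing slope,
then $H^0$ and $H^1$ of $\Hom(D_i,D_j)$ vanish for $i<j$. (The sum of the $h^1$ is
the codimension of the stratum.)
\item[(iii)] Let $m_{F,j}$ be the probability distribution of the isotropy weights
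of $F$ at $p_j$, on $\alpha_j^{-1}\Z/\Z$, and let braces denote fractional parts.
By Riemann-Roch, $\bar\chi(F,G)=\chi(\Hom(F,G))/(\rk F\rk G)$ equals
\begin{equation}\label{rr}
\mu(G)-\mu(F)+1-g-\sum_j\iint\{s-s'\}\,dm_{G,j}(s)\,dm_{F,j}(s').
\end{equation}
\end{enumerate}

If $g\ge1$, then \eqref{rr} is negative whenever $\mu(F)>\mu(G)$, so general
structures are semistable. For $g=0$ and degree zero, they are semistable exactly
when $w(x)=1$ has a solution in the given conjugacy classes. This is the
principle behind the eigenvalue inequalities of Agnihotri-Woodward \cite{aw} and
Belkale \cite{be}, and we will use it in Section \ref{seifert}.

\subsection{Sections of small energy}
Let $\Omega$ be a connected, relatively compact smooth domain in the universal
cover of $X^\circ$. Take it to contain a lift of $B$, the translates of this lift by
the generators, and for each $j$ a small disk in the annulus $\frac12<|z|<1$ about
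$p_j$, reached along the tail of the loop $q_j$.

Consider a unitary connection which is flat outside $U_0$, with holonomy $\rho$. A
section $s$ becomes a vector-valued function on $\Omega$. Let $\bar s$ be its mean
value, and let $\cD(s)$ be the energy $\int_X|\nabla s|^2$, up to a universal factor
fixed below.

\begin{lemma}\label{mean}
Both $\int_\Omega|s-\bar s|^2$ and $|\rho(y)\bar s-\bar s|^2$, for any generator $y$,
are at most $K\cD(s)$. The squared distance from $\bar s$ to the fixed space of
$\rho(q_j)$ is at most $K\alpha_j\cD(s)$.
\end{lemma}

\begin{proof}
The first bound is the Poincar\'e inequality. The second follows by comparing $s$
on $B$ and on its translate.

On the orbifold chart at $p_j$, the section is a $\Z/\alpha_j$-equivariant function on
a disk, of energy at most $\alpha_j\cD(s)$. Its component $s^\perp$ orthogonal to the
fixed space has mean zero on every circle about the origin. By Fourier expansion,
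the mean of $|s^\perp|^2$ on each such circle is at most $K\alpha_j\cD(s)$. Integrate
over the annulus $\frac12<|z|<1$ in $X$ and apply the first bound.
\end{proof}

\subsection{The correction}
Let $x\in U(n)^{2g+l}$ satisfy
$$q_j^{\alpha_j}=1,\qquad w(x)=e^{2\pi i(\lambda+R)},$$
with $\lambda\in\R$ and $R$ Hermitian. The flat bundle defined by $x$ extends over the
cone points. We extend it over $U$ by a connection form which is a scalar one-form
times $\lambda+R$. With suitable orientation conventions the result is a Hermitian
bundle $E$ with a connection $\nabla$ of curvature $(\lambda+R)\nu$, and $R$ is parallel
on $U$. Put
$$\cE_x(Y)=\sum_s\|x_sY-Yx_s\|_2^2.$$

\begin{proposition}\label{correct}
There are $c,K>0$, depending only on $g$ and $l$, with the following property. Let
$0<\eps,\eta<1$. Suppose that $\|R\|_2^2\le\eta$, and that for all Hermitian
contractions $Y$
\begin{gather}
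|\tau(RY)|\le c\,\cE_x(Y)+\eta,\tag{A}\\
\cE_x(Y)\le K\eta\ \Longrightarrow\ \|Y-\tau(Y)\|_2\le\eps.\tag{B}
\end{gather}
Then there is a direct sum of stable bundles, with holonomy $x'$ and curvature
$(\lambda+R')\nu$, such that $R'$ commutes with $x'$ and
\begin{gather*}
w(x')=e^{2\pi i(\lambda+R')},\qquad \|R'\|_1\le K\eta,\qquad\tau(R')=\tau(R),\\
\|x_s'-x_s\|_2\le K(\eps+\sqrt\eta),\\
q_j'=u_jq_ju_j^{-1},\qquad u_j\in U(n),\qquad
\|u_j-1\|_2\le K(\eps+\sqrt{\alpha_j\eta}).
\end{gather*}
Suppose also that $\lambda=\tau(R)=0$. If the general structure on $E$ is semistable,
then $R'=0$. If not, its first or its last Harder-Narasimhan quotient has rank at
most $K(\eps^2+\eta)n$.
\end{proposition}

\begin{proof}
If $P$ is the orthogonal projection onto a holomorphic subbundle $F$ of a bundle
with curvature $\Theta$, the Chern-Weil formula reads
\begin{equation}\label{cw}
\frac{\deg F}{n}=\frac1n\int\Tr(P\Theta)-\cD(P).
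\end{equation}
Here endomorphisms are normed using $\Tr/n$, and this fixes the factor in $\cD$.

Let $P$ be any field of Hermitian contractions of $E$. The differential of the
function $\tau(PR)$ on $U$ is bounded by $\|R\|_2|\nabla P|$. By the Poincar\'e
inequality on $U$, Lemma \ref{mean} and (A), for $c$ small enough
\begin{equation}\label{pair}
\int\tau(PR)\nu\le|\tau(R\bar P)|+K\sqrt{\eta\cD(P)}\le\tfrac12\cD(P)+K\eta.
\end{equation}

Choose a unitary connection $\nabla_1$ close to $\nabla$ whose holomorphic structure is
general. Refine its Harder-Narasimhan filtration to one with stable quotients, and
scale the extension classes towards zero. By (i) there is a smooth automorphism
$\phi$ of $E$ carrying $\bar\partial_{\nabla_1}$ to $\bar\partial_{\nabla_2}$, where $\nabla_2$ is
close to an orthogonal direct sum $\nabla'$ of stable bundles. The curvature of $\nabla'$
is $(\lambda+R')\nu$, with $R'$ parallel. Let $x'$ be its holonomy. Since the smooth
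bundle is unchanged, $\tau(R')=\tau(R)$ and $q_j'$ is conjugate to $q_j$.

Both approximations may be taken arbitrarily good in $C^1$. Projections are
uniformly bounded, so in the estimates below we may replace $\nabla_1,\nabla_2$ by
$\nabla,\nabla'$ at the cost of increasing $K$.

Apply \eqref{cw} and \eqref{pair} to the Harder-Narasimhan subbundle formed by the
slopes greater than $\lambda$. This gives $\tau(R'_+)\le K\eta$. By (A) we have
$|\tau(R)|\le\eta$, and so $\|R'\|_1\le K\eta$.

The graph of $\phi$ is a holomorphic subbundle of $E\oplus E$, of rank $n$ and degree
$\deg E$. For its projection $P=(P_{ij})$, formula \eqref{cw} gives
$$\cD(P)\le\tfrac12\cD(P)+K\eta+\|R'\|_1+|\tau(R)|,$$
so that $\cD(P)\le K\eta$. Put $Y=\bar P_{11}$ and $T=\bar P_{21}$. Since
$P_{11}=(1+\phi^*\phi)^{-1}$, we may multiply $\phi$ by a positive constant to arrange
$\tau(Y)=\frac12$. Lemma \ref{mean} and (B) then give $\|Y-\frac12\|_2\le\eps$.

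From $P_{21}^*P_{21}=P_{11}-P_{11}^2$ we obtain $\|4T^*T-1\|_2\le K(\eps+\sqrt\eta)$.
Thus $2T$ is this close to a unitary matrix, which after conjugating $x'$ we may take
to be $1$. By Lemma \ref{mean}, $\|x_s'T-Tx_s\|_2\le K\sqrt\eta$, which proves the bound
on $x'-x$.

By the same lemma, $T$ is within $K\sqrt{\alpha_j\eta}$ of an exact intertwiner $T_j$
from $q_j$ to $q_j'$. As these matrices are conjugate, the polar part of $T_j$ extends
to a unitary intertwiner $u_j$. It is a nearest unitary to $2T_j$, whence the bound on
$u_j-1$.

Finally let $\lambda=\tau(R)=0$. In the semistable case all slopes vanish. Otherwise
$D_1$ has positive degree, so its projection $P$ has $\cD(P)\le K\eta$ by \eqref{cw} and
\eqref{pair}. Then $\bar P$ is within $K\sqrt\eta$ of a projection of rank $\rk D_1$, and
within $\eps$ of a scalar. Hence $D_1$ or $E/D_1$ has rank at most $K(\eps^2+\eta)n$.
\end{proof}

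\section{Random cocycles}\label{random}

A perturbation of size $t$ along a cocycle changes $w(x)$ by $O(t^2)$, and it can
produce irreducibility only on the same scale $t^2$. We show that for a suitable
cocycle the error is nevertheless negligible in (A).

Let $x\in U(n)^m$, $m=2g+l$, be a sequence of tuples. Let $V=M_n$, with inner product
$\tau(A^*B)$, and let $\theta(\gamma)$ denote conjugation by the word $\gamma(x)$. For
skew-Hermitian $\xi\in V^m$, define $x_t$ by replacing $x_s$ with $e^{t\xi_s}x_s$ for the
generators $a_i,b_i$, and with $e^{t\xi_s}x_se^{-t\xi_s}$ for the $q_j$. Moving the
exponentials to the left gives
\begin{equation}\label{expand}
w(x_t)=e^{t\zeta_1}\cdots e^{t\zeta_{2m}}\,w(x),\qquad \zeta=H\xi,
\end{equation}
where each $\zeta_i$ has the form $\pm\theta(\gamma)\xi_s$. Define complex linear maps
$$\partial\xi=\sum\zeta_i,\qquad (dY)_s=Y-\theta(x_s)Y,\qquad
v\xi=\tfrac{d}{dt}\big|_{t=0}\,x_tx^{-1}.$$
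Let $\Delta$ be the $2m\times2m$ matrix with entries $1$ above the diagonal, $\frac12$ on it
and $0$ below, and put
$$S=H^*\Delta H=\tfrac12\partial^*\partial+iJ,\qquad J=J^*.$$

Let $\cP$ be the tracial ultraproduct of the algebras $\End(V)$, with trace
$\tr=\lim\Tr/n^2$. Let $\N\subset\cP$ be the von Neumann algebra generated by the
$\theta(\gamma)$. All the maps above define matrices over $\N$. We extend $\tr$ to matrices
by summing over the diagonal.

We call $x$ \emph{weakly mixing} if $d$ has zero kernel over $\N$. Since
$\tr\theta(\gamma)=|\tau(\gamma(x))|^2$, this means that the von Neumann algebra generated by
$x$ in $\M$ has no finite-dimensional direct summand. The entries of $\partial$ have the
form $(1-\theta(\gamma_s))\theta(\gamma'_s)$, where the $\gamma_s$ generate the free group.
Hence $\ker\partial^*=\ker d$.

For each $k$ let $\Pi$ and $\Pi'$ be the projections of $V^m$ onto $\ker\partial$ and
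$\ker d^*$. They have trace at least $m-1$. For weakly mixing $x$, the kernel projections
of $\partial$ and $d^*$ in $M_m(\N)$ have trace exactly $m-1$, and are therefore represented by
$\Pi$ and $\Pi'$.

If $Y\in\M$ is Hermitian and commutes with $x$, then $\ad Y\in\cP$ commutes with $\N$, and
$\|\ad Y\|_2^2=2\|Y-\tau(Y)\|_2^2$. Call $C\in M_m(\N)$ \emph{admissible} if
\begin{enumerate}
\item $\partial C=0$;
\item the center-valued trace of $C^*JC$ is zero;
\item for each $\eps>0$ there is $\delta(\eps)>0$ such that
$\|\Pi'vC\ad Y\|_2^2\ge\delta(\eps)$ for all Hermitian contractions $Y\in\M$ which commute
with $x$ and have $\|Y-\tau(Y)\|_2\ge\eps$.
\end{enumerate}

\begin{proposition}\label{noise}
Let $x$ be weakly mixing, let $C$ be admissible, and let $t=t_k>0$ tend to zero. There is a
sequence $\xi$ with $\|\xi\|=O(1)$ such that
$$w(x_t)=e^{2\pi it^2Q}w(x),\qquad Q=Q^*,\quad \tau(Q)=0,\quad\|Q\|=O(1),$$
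and such that for every sequence of Hermitian contractions $Y$ with
$\cE_{x_t}(Y)=O(t^2)$,
\begin{enumerate}
\item[(a)] $\tau(QY)\to0$;
\item[(b)] if $\lim\|Y-\tau(Y)\|_2\ge\eps$, then $\lim t^{-2}\cE_{x_t}(Y)\ge\delta(\eps)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Represent $C$ by a bounded sequence with $\Pi C=C$ exactly. Let $W\in V^m$ have independent
complex Gaussian coordinates of variance $n^{-2}$ in an orthonormal basis, and put
$\xi=CW-(CW)^*$. Then $\partial\xi=0$. The matrix coefficients of $\xi_s$ between unit
vectors have variance $O(1/n)$. By the usual net argument, $\|\xi\|$ has bounded moments,
and is bounded with probability tending to one.

By \eqref{expand} and the Campbell-Hausdorff formula, $w(x_t)$ has the stated form, with
$$2\pi iQ=Q_0+O(t),\qquad Q_0=\tfrac12\sum_{i<j}[\zeta_i,\zeta_j].$$
Consider the following quadratic forms in $W$:
$$f_1(Y)=\tau(YQ_0),\qquad f_2(Y)=\|\Pi'(\ad Y)v\xi\|_2^2.$$
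Terms which are complex bilinear in $W$ have mean zero. Thus, with $\psi=HCW$,
$$\mathbb E f_1(Y)=\tfrac12\mathbb E\langle\psi,(\Delta-\Delta^*)(\ad Y)\psi\rangle,
\qquad \mathbb Ef_2(Y)\ge\|\Pi'(\ad Y)vC\|_2^2.$$
Suppose $\|dY\|_2\to0$. Then $\ad Y$ commutes with $\N$, so $A\mapsto\tr(A\ad Y)$ is a normal
tracial functional on $M_m(\N)$. It follows that
$\mathbb Ef_1(Y)\to i\tr(C^*JC\ad Y)=0$. Under the hypothesis of (b) we also have
$\lim\mathbb Ef_2(Y)\ge\delta(\eps)$.

We claim that $W$ can be chosen so that $f_i(Y)-\mathbb Ef_i(Y)\to0$ for all such sequences
$Y$ at once. Fix $0<\rho<1$. For a given contraction $Y$ the two forms have bounded norm. By
Bernstein's inequality they deviate from their means by more than $\rho$ with probability
$O(e^{-c'\rho^2n^2})$, for some $c'>0$.

By weak mixing, for any $\rho'>0$ there is an $r>0$ such that the spectral subspace of
$d^*d$ for $[0,r^2]$ has dimension at most $\rho'n^2$ for most $k$. The Hermitian
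contractions with $\|dY\|_2\le r\rho$ lie within $\rho$ of the unit ball of this subspace. They
therefore have a $4\rho$-net with at most $(3/\rho)^{2\rho'n^2}$ points. For $\rho'$ small, a union
bound controls all points of the net. The $f_i$ and their means are uniformly Lipschitz in
$Y$ for $\|\cdot\|_2$ when $\|\xi\|$ is bounded. Letting $\rho\to0$ slowly proves the claim, and
with it (a), since $\cE_{x_t}(Y)=O(t^2)$ implies $\|dY\|_2=O(t)$.

For such $Y$ we also have, in $\|\cdot\|_2$,
$$(Y-x_{t,s}Yx_{t,s}^{-1})_s=dY+t(\ad Y)v\xi+O(t^2).$$
Applying $\Pi'$, which kills $dY$ exactly, gives $t^{-2}\cE_{x_t}(Y)\ge f_2(Y)-o(1)$. This
proves (b).
\end{proof}

\subsection{A signature estimate}
On cocycles $J$ is the intersection form, and $S$ is a triangular refinement of it of the
kind used by Fock and Rosly \cite{fr}. To find an admissible element we show that $J$ is
indefinite.

\begin{lemma}\label{two}
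If $g=2$, $l=0$ and $x$ is weakly mixing, an admissible $C$ exists.
\end{lemma}

\begin{proof}
Write $\Pi J\Pi=J_+-J_-$ for the decomposition into positive and negative parts. We first
show that $J_\pm$ have full central support. Pass to any non-zero central summand of $\N$, with
its trace normalized. Let $n_+,n_-,n_0$ be the dimensions of the positive, negative and null
subspaces of $\Pi J\Pi$ in the range of $\Pi$. Then $n_++n_-+n_0=3$ and $\tr(1-\Pi)=1$.

After a diagonal unitary change of coordinates, the four $\zeta_i$ of a commutator are
$(\xi_1,\xi_2,-\alpha\xi_1,-\beta\xi_2)$, with $\alpha,\beta\in\N$ unitary. So $S$ is block upper
triangular, and its two diagonal blocks have the form
$$\begin{pmatrix}1-\alpha&1-\beta+\alpha^*\beta\\-\alpha&1-\beta\end{pmatrix}
=\begin{pmatrix}1&1-\alpha^*\\0&1\end{pmatrix}
\begin{pmatrix}0&\alpha^*\\-\alpha&0\end{pmatrix}
\begin{pmatrix}1&\alpha^*(\beta-1)\\0&1\end{pmatrix}.$$
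Thus $S$ is invertible. It maps the null subspace into the range of $1-\Pi$, so $n_0\le1$.

Since $S+S^*\ge0$, the principal logarithm of $S$ is defined. Deform all the $\alpha,\beta$ to $1$
through unitaries. The factorization shows that the derivative $\tr(S^{-1}\dot S)$ of
$\tr\log S$ vanishes. Hence $\tr\log S=0$, as it is at the endpoint.

For $s>0$, let $S_s$ be the Schur complement of the corner $\Pi(S+s)\Pi$ in $S+s$. Taking
logarithms in the respective corners,
$$\tr\log(S+s)=\tr\log(i\Pi J\Pi+s\Pi)+\tr\log S_s.$$
Indeed, the two sides have the same derivative in $s$, and their difference tends to zero at
infinity. The real part of $S_s$ is positive, so by von Neumann's inequality the last term has
imaginary part at most $\pi/2$ in absolute value. Letting $s\to0$ gives $|n_+-n_-|\le1$.
Therefore $n_\pm\ge\frac12$, as required.

Let $z_\pm$ be the center-valued trace of $J_\pm^3$, and put
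$$C=z_-^{1/2}J_++z_+^{1/2}J_-.$$
Then $\partial C=0$, and $C^*JC=z_-J_+^3-z_+J_-^3$ has center-valued trace zero.

For $Y\in V$, let $Y_i$ be the conjugate of $Y$ by the first $i$ letters of $w$. Then
$(HdY)_i=Y_{i-1}-Y_i$, so
$$(\Delta HdY)_i=\tfrac12(Y_{i-1}+Y_i)-Y_8.$$
Under $H^*$, the terms $\frac12(Y_{i-1}+Y_i)$ belonging to a letter and to its inverse cancel.
Hence $SdY=-\partial^*Y_8$. So $\Pi Sd=0$, that is, $\Pi S=\Pi S\Pi'$. Now $v=1$, and
$\Pi SC=i(J_+-J_-)C$ has full central support. Therefore the center-valued trace $z$ of
$|\Pi'C|^2$ has full support. Finally
$$\|\Pi'C\ad Y\|_2^2=\tr\big(z(\ad Y)^2\big).$$
Since $\|\ad Y\|\le2$, this is bounded below in terms of $\|\ad Y\|_2$.
\end{proof}

\section{Rounding and gluing}\label{gluing}

We will round the fibers of a graph manifold to elements of finite order $L$. This creates an
error of order $1/L$ in each surface relation, which is the same order as the gaps between
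eigenvalues. The next result removes such an error while moving the \emph{eigenspaces} of the
boundary curves only slightly.

\begin{proposition}\label{critical}
Given $g\ge2$, $l$, $K_0\ge1$ and $\eps_0>0$, the following holds for all large $L$ and all
$n\ge L^3$. Let $x\in U(n)^{2g+l}$ satisfy
$$q_j^L=1,\qquad\det w(x)=1,\qquad\|w(x)-1\|_2\le K_0/L.$$
Then there is a tuple $x'$ with $w(x')=1$, $\|x'_s-x_s\|_2\le\eps_0$ and $q'_j=u_jq_ju_j^{-1}$,
where $\|u_j-1\|_2\le\eps_0$.
\end{proposition}

\begin{proof}
Consider a sequence of counterexamples with $L\to\infty$. Fix $\rho>0$ with $\sqrt\rho$ much
smaller than $\eps_0$. Divide the circle into $N=\lfloor\rho L/4K_0\rfloor$ equal arcs.

We first spread out the spectrum of $b_1$, by the device of Lloyd \cite{ll}. Replace $b_1$ by
$b_1u_0$, where $u_0$ is diagonal in an eigenbasis of $a_1$. This does not change $w(x)$. Take the
entries of $u_0$ to be independent, with law the harmonic measure seen from the point
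$r=1-\rho$. By the mean value property, $\mathbb E\tau((b_1u_0)^j)=r^j\tau(b_1^j)$ for $j\ge0$. So
the expected spectral measure is a Poisson integral, with density between $\rho/2$ and $2/\rho$.

By interlacing, changing one entry of $u_0$ changes the number of eigenvalues in an arc by at most
two. Also $\mathbb E\|u_0-1\|_2^2=2\rho$. Since $n\ge L^3$, the bounded differences inequality gives a
choice with $\|u_0-1\|_2^2\le8\rho$ for which each arc contains between $\rho n/4N$ and $4n/\rho N$
eigenvalues. In particular the new $b_1$ has no atoms in $\M$, so any tuple containing it is
weakly mixing.

Next we remove the winding number $n'=\Tr\ell(w(x))$, using cyclic shifts as in \cite{vo}. It is
an integer with $|n'|\le K_0n/L\le\rho n/4N$. From an eigenbasis of $b_1$ choose $|n'|$ disjoint
sets, each containing one vector from each arc. Let $u$ permute each set cyclically, in the order
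of the arcs or its reverse, and fix the other vectors. Then $\|u-1\|_2^2\le\rho$ and
$\|\ell([u,b_1])\|\le2/N$. For the right choice of direction, $\Tr\ell([u,b_1])=-n'$.

Replace $a_1$ by $a_1u$. This multiplies $w(x)$ on the left by $a_1[u,b_1]a_1^{-1}$. By \eqref{log}
we now have $\|w(x)-1\|_2=O(1/L)$ and
$$\|\ell(w(x))-R_1\|_1=O(L^{-2}),\qquad\tau(R_1)=0,\qquad\|R_1\|_2\le K_1/L,$$
for some Hermitian $R_1$ and a constant $K_1$ depending only on $K_0$ and $\rho$.

Fix a small $\eps>0$, and put $\eta=2K_1\eps/L$ and $t^2=\Lambda/L$. Apply Lemma \ref{two} and
Proposition \ref{noise} to $(a_1,b_1,a_2,b_2)$, leaving the other entries fixed. We choose the
constant $\Lambda$ so that
$$\Lambda\delta(\eps)>K_1/c+2KK_1\eps,$$
with $c,K$ as in Proposition \ref{correct}. By \eqref{log} and \eqref{log0}, the matrix
$R=\ell_0(w(x_t))$ satisfies
$$\|R-t^2Q-R_1\|_1=O(L^{-2}),\qquad\|R\|_2^2=O(L^{-2}).$$

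Condition (B) holds for $x_t$ and most $k$, by Proposition \ref{noise}(b). Suppose that a sequence
$Y$ violates (A). Then $\cE_{x_t}(Y)=O(t^2)$, so by Proposition \ref{noise}(a)
$$c\,\cE_{x_t}(Y)+\eta<|\tau(RY)|\le\big(K_1\|Y-\tau(Y)\|_2+o(1)\big)/L.$$
It follows that $\lim t^{-2}\cE_{x_t}(Y)<\delta(\eps)$ and $\lim\|Y-\tau(Y)\|_2\ge2\eps$. This
contradicts Proposition \ref{noise}(b).

So Proposition \ref{correct} applies, with $\lambda=0$ and $\alpha_j=L$. Since $g\ge2$, the general
structure is semistable, and $w(x')=1$. Moreover
$$\|u_j-1\|_2\le K(\eps+\sqrt{2K_1\eps}).$$
For $\eps$ small enough this contradicts the choice of the sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $\hat G$ be generated by the groups of the pieces and one letter $t_f$ for \emph{every} glued
torus, which conjugates the two copies of the torus group. It is the free product of $\pi_1(M)$ and
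a free group, so it suffices to lift a homomorphism $\pi:\hat G\to U(\M)$. Rounding of central
elements is used in \cite{hs,sp}, and the matching of multiplicities below in \cite{gs}.

Fix a large integer $N$. For the fiber $h$ of each piece, choose a real Borel function $X_h$ of
$\pi(h)$, with $\|X_h\|\le1/N$, such that
$$\pi'(h)=\pi(h)e^{2\pi iX_h}$$
has order dividing $N$. Put $\pi'(q_j)=\pi(q_j)e^{-2\pi iX_h\beta_j/\alpha_j}$.

The group $\Z^2$ of a glued torus contains two fibers, once its two copies are identified by $t_f$.
They form a basis of $\Q^2$. So $h\mapsto X_h$ extends to a linear map $\gamma\mapsto X_\gamma$ with
values in the abelian algebra $\pi(\Z^2)''$. Put $\pi'(\gamma)=\pi(\gamma)e^{2\pi iX_\gamma}$ for
$\gamma\in\Z^2$, and leave the remaining generators unchanged.

Then $\pi'$ is within $O(1/N)$ of $\pi$ in operator norm. It satisfies all relations except the
surface relations $w(x)\prod c_f=1$, and these hold to within $O(1/N)$ in operator norm. The images
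of the $q_j$ and of the glued torus groups have exponent dividing $L=AN$, where the integer $A$
depends only on $M$.

Consider the spectral projections of each $\pi'(h)$, and their refinements by each $\pi'(q_j)$ and
each glued $\pi'(c_f)$. Their traces satisfy a homogeneous linear system with integer coefficients.
It says that refinements add up, that all pieces have the same total, and that projections matched by
a $t_f$ have equal trace. Rational points are dense in the cone of non-negative solutions with a given
support. We may therefore choose integer solutions with the same support, divisible by $L$, of total
at most $n$, and asymptotic to $n$ times the traces.

Set aside the remaining $o(n)$ dimensions and lift the projections with these ranks. Then lift the
other generators compatibly. We obtain matrices representing $\pi'$ which satisfy exactly all
relations but the surface relations.

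In a piece which meets $\partial M$, redefine one unglued $c_f$ by the surface relation. This moves it
by $O(1/N)+o(1)$. In any other piece, consider an eigenspace of $h$. Its dimension tends to infinity
with $k$. On it the $q_j$ and $c_f$ have determinant one, since their multiplicities are divisible by
$L$. The surface relation holds there to within $K_0/L$ for most $k$, where $K_0$ depends only on $M$.
Apply Proposition \ref{critical} in each eigenspace, counting the $c_f$ among the $q_j$.

The surface relations now hold exactly. Each $q_j$ and $c_f$ has been conjugated by a unitary which
commutes with $h$ and is within $\eps_0$ of $1$. If $u,u'$ are these unitaries on the two sides of a
torus, replace $t_f$ by $ut_fu'^{-1}$. The result is a representation of $\hat G$, whose limit is within
$2\eps_0+O(1/N)$ of $\pi$. As $\eps_0$ is arbitrarily small for $N$ large, $\pi$ lifts.
\end{proof}

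\section{Closed Seifert manifolds}\label{seifert}

It remains to treat the group \eqref{pres}. If $\chi_0\ge0$ it is virtually nilpotent, and finitely
generated virtually nilpotent groups are stable \cite{lv}. Assume from now on that $\chi_0<0$. Let
$\Gamma$ be the Fuchsian group obtained by killing $h$, and put $e=\beta_0+\sum\beta_j/\alpha_j$.

It suffices to lift homomorphisms $\pi$ for which $\pi(h)$ is a scalar. Indeed, this gives the
$\eps$--$\delta$ form of stability for matrices with $h$ scalar. For a general $\pi$, cut the spectrum of
$\pi(h)$ into short arcs and apply this in each corner.

So let $\pi(h)=e^{2\pi i\vartheta}$ and $\lambda=e\vartheta$. Multiplying $\pi(q_j)$ by
$e^{2\pi i\vartheta\beta_j/\alpha_j}$ identifies such homomorphisms with tuples $x$ in $U(\M)$ satisfying
\begin{equation}\label{proj}
q_j^{\alpha_j}=1,\qquad w(x)=e^{2\pi i\lambda}.
\end{equation}
Conversely, let $x',R'$ be as in Proposition \ref{correct}. If $e\neq0$, put $\Phi=\vartheta+R'/e$. Then
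\begin{equation}\label{back}
h\mapsto e^{2\pi i\Phi},\quad q_j\mapsto e^{-2\pi i\Phi\beta_j/\alpha_j}q_j',
\quad a_i\mapsto a_i',\quad b_i\mapsto b_i'
\end{equation}
is a representation of $\pi_1(M)$. It is close to $\pi$ if $x'$ is close to $x$ and $\|R'\|_1$ is small. If
$e=0$ we take $\Phi=\vartheta$, and we need $R'=0$.

Call a solution $\sigma$ of \eqref{proj} \emph{regular} if $\tau(\gamma(\sigma))=0$ for every word $\gamma$
which is non-trivial in $\Gamma$. Regular solutions exist in every $\M$. For rational $\lambda'$ near
$\lambda$, the direct image of a suitable stable bundle on a smooth cover gives a matrix solution with
parameter $\lambda'$. One tensors it with the regular representation of a large finite quotient of
$\Gamma$, and takes many copies.

\begin{lemma}\label{pad}
Let $x=y\oplus\sigma$ solve \eqref{proj}, where $y$ is weakly mixing and $\sigma$ is regular on a projection
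$p$ of trace $\kappa\in(0,1)$. Then the corresponding homomorphism lifts. If $e=0$, then $x$ lifts to
representations of $\Gamma$.
\end{lemma}

\begin{proof}
The tuple $x$ is weakly mixing, and $\theta$ factors through $\Gamma$. Right multiplication by $p$ defines a
projection $r_p\in\cP$ commuting with $\N$, and $\tr(\theta(\gamma)r_p)=0$ for $\gamma\ne1$ in $\Gamma$. So
there is a central projection $z\ge r_p$ of $\N$ such that $\N z$ is the group von Neumann algebra
$L\Gamma$. This is a factor.

Take $C=\Pi z$. Over $L\Gamma$ the matrices $C$ and $S$ have real coefficients, so
$\tr(C^*JC)=\operatorname{Im}\tr(CS)=0$. The map $\partial$ factors through $v$, and the range of $v$ has
$L\Gamma$-dimension $2-\chi_0$. Hence the range of $vC$ has dimension at least $1-\chi_0>1$. The range of
$d$ has dimension one, so $\Pi'vC\ne0$. Since $\N z$ is a factor, $\|\Pi'vC\ad Y\|_2^2$ is a fixed positive
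multiple of
$$\|(\ad Y)z\|_2^2\ge\|(\ad Y)r_p\|_2^2\ge\kappa\|Y-\tau(Y)\|_2^2 .$$
Thus $C$ is admissible.

Represent $x$ by matrices with $q_j^{\alpha_j}=1$ and $\det q_j=1$. Choose $t\to0$ so slowly that
$\|w(x)-e^{2\pi i\lambda}\|_2=o(t^2)$, and apply Proposition \ref{noise}. Let
$R=\ell(e^{-2\pi i\lambda}w(x_t))$ if $e\ne0$, and $R=\ell_0(w(x_t))$ if $e=0$. By \eqref{log} and
\eqref{log0},
$$\|R-t^2Q\|_1=o(t^2),\qquad\|R\|_2^2=o(t^2).$$
For any fixed $\eps$, Proposition \ref{noise} shows that $x_t$ satisfies (A) and (B) for most $k$, with
$\eta=\delta(\eps)t^2/2K$. If $e\ne0$, the lemma follows from Proposition \ref{correct} and \eqref{back}.

Now let $e=0$. We must show that the general structure on $E$ is semistable. We claim that for each
$\rho>0$ there is a bundle $G$ of degree zero, with isotropy distributions within $\rho$ of those of $y$,
such that for all stable $F$
\begin{equation}\label{test}
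\bar\chi(F,G)\le\rho\ \text{ if }\mu(F)>0,\qquad
\bar\chi(G,F)\le\rho\ \text{ if }\mu(F)<0.
\end{equation}

By weak mixing and the mean ergodic theorem, there is a finitely supported probability vector
$(p_\gamma)$ on words such that
$$\sum p_\gamma p_{\gamma'}|\tau((\gamma^{-1}\gamma')(y))|<\rho/8.$$
Choose $s>0$ small in terms of the lengths of these words. Apply the preceding construction to $y$ plus a
regular summand of very small trace, with $\eps$ very small. Let $G$ be the resulting direct sum of stable
bundles, for a suitable $k$. We can arrange that the last inequality holds for its holonomy $x'$, that its
isotropy distributions are as required, and that $(1+1/s)\|R'\|_1\le\rho/2$.

Let $\mu(F)>0$. By \eqref{rr}, the summands of $G$ of slope greater than $s$ contribute at most $\rho/2$ to
$\bar\chi(F,G)$. Let $f$ be a holomorphic map from $F$ to the sum of the others. The Bochner formula, and the
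Poincar\'e inequality for $|f|$ on $U$, give
$$\cD(f)\le Ks\int|f|^2\nu\le K's\big(|\bar f|^2+\cD(f)\big).$$
For small $s$ the map $f\mapsto\bar f$ is therefore injective. Let $A$ be the average, with weights $p_\gamma$,
of the holonomies of $\Hom(F,G)$. By Lemma \ref{mean} we have $|A\bar f|\ge|\bar f|/2$. So the space of such
$f$ has dimension at most
$$4\Tr(A^*A)\le\tfrac12\rho\rk F\rk G.$$
This proves the first half of \eqref{test}, and the second is dual.

The isotropy distributions of $E$ tend to $1-\kappa$ times those of $y$, plus $\kappa$ times the uniform
distributions. Formula \eqref{rr} is affine in the distributions of $G$, with coefficients bounded
independently of $F$. For uniform distributions it equals $\mu(G)-\mu(F)+\chi_0/2$. Taking $\rho$ much smaller
than $\kappa|\chi_0|$, we conclude that for most $k$
$$\bar\chi(F,E)\le\kappa\chi_0/4$$
for all stable, and hence all semistable, $F$ of positive slope. The same bound holds for $\bar\chi(E,F)$ when
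the slope is negative.

Suppose that the general structure on $E$ is unstable. By Proposition \ref{correct} its first or last
Harder-Narasimhan quotient, say the first $D_1$, has rank at most $K(\eps^2+\eta)n$. By (ii) and \eqref{rr},
$$\bar\chi(D_1,E)=\frac{\rk D_1}{n}\,\bar\chi(D_1,D_1)\ge-(g+l)K(\eps^2+\eta).$$
For small $\eps$ this is a contradiction. The case of the last quotient is the same. Hence $R'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $x$ solve \eqref{proj}. The finite-dimensional direct summands of the algebra which it generates lift,
because matrix units lift. What remains is weakly mixing. Decomposing its commutant in $\M$ into minimal
projections and a diffuse part, we reduce to two cases.

If the commutant is diffuse, choose in it a projection of small trace, and replace $x$ on that corner by a
regular solution. By Lemma \ref{pad}, $x$ is a limit of solutions which lift.

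Suppose that the commutant consists of scalars. By a diagonal argument, for every $\eps$ and all sufficiently
small fixed $\eta$, condition (B) holds for most $k$. Condition (A) holds as soon as $\|R\|_2\to0$. If $e\neq0$,
Proposition \ref{correct} and \eqref{back} complete the proof.

If $e=0$, apply Lemma \ref{pad} to $x\oplus\sigma$ and let $\kappa\to0$. We obtain finite-dimensional
representations of $\Gamma$ in which the spectral distributions of the $q_j$ tend to those of $x$. Taking
multiples and adding trivial summands, we obtain such representations $\rho_k$ of dimension exactly $n_k$.
Represent $x$ by matrices for which $q_j$ is conjugate to $\rho_k(q_j)$, and put $R=\ell_0(w(x))$. Then $E$ is
smoothly isomorphic to the flat bundle of $\rho_k$, so its general holomorphic structure is semistable.
Proposition \ref{correct} gives representations of $\Gamma$ arbitrarily close to $x$.
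\end{proof}

\end{document}
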